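\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{{\bf Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Randomness Cost of Private Information Delivery\\ and Anonymous Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information delivery (PID), $N$ servers convey one of $K$ messages to a user who must not learn which one. When every server holds a single message, this is anonymous broadcast. We study how much shared randomness these tasks consume. For one-round PID we determine the entire download--randomness region of every replicated storage pattern, answering a question of Sun. With $2\le M<K$ messages per server, enough servers, and $\eta$ random bits per message bit, the optimal download is $\max\{\frac KM,\frac{K(K-2-\eta)}{KM-K-M}\}$. For interactive anonymous broadcast we determine the capacity of every finite correlated source. It is a linear program over the mutual informations of cuts, and for two servers it is twice the secret key capacity. Finally, we consider Chaum's dining cryptographers, who hold pairwise keys and must also remain anonymous to each other. For three cryptographers the capacity is exactly $3/2$ message bits per bit of each key, so Chaum's protocol is not optimal. For $N\geq 3$ it is at most $1+\frac1{N-2}$, so his protocol is asymptotically optimal. The last two converses allow nonlinear protocols, unlimited interaction and statistical anonymity.
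\end{abstract}

\newpage
\allowdisplaybreaks

\section{Introduction}
Suppose that $K$ records are replicated over $N$ servers, with $M$ records at each. One record is to be released to a user, who sees what every server transmits but should not find out which record he has received. This is the private information delivery (PID) problem of Sun \cite{PID}. If $M=1$ and $N=K$, hiding the record is the same as hiding its sender. The problem is then anonymous communication \cite{Anon}, which goes back to Chaum's dining cryptographers \cite{Chaum}.

The known schemes consume shared secret randomness, much as a one-time pad does, and it is far less clear than for the one-time pad how much is necessary. The scheme of \cite{PID} reaches the optimal download rate $M/K$ with $K/M-1$ random bits per message bit. That paper asks how rate and randomness trade off, and what is required of randomness that is only correlated rather than common. For $M=1$, the need for $K-1$ random bits is shown in \cite{Anon} for one-round schemes that are linear, achieve capacity, or ignore the undelivered messages. Whether those messages can save randomness is left open there. Later work treats coded storage \cite{VR}. Chaum's protocol spends one key bit per pair of participants on every message bit, and we know of no earlier result on whether interactive protocols can do better.

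Two small examples show that savings are possible. In the first, $K=N=3$, $M=2$, each message is one bit, and there is no randomness at all.
\begin{equation*}
\begin{array}{|c|c|c|c|}\hline
 & \mbox{\small Server 1} & \mbox{\small Server 2} & \mbox{\small Server 3}\\ \hline
\mbox{\small Storage} & W_1,W_2 & W_2,W_3 & W_3,W_1\\ \hline
\mbox{\small To deliver $W_1$} & W_1+W_2 & W_2+W_3 & W_3\\ \hline
\mbox{\small To deliver $W_2$} & W_1 & W_2+W_3 & W_3+W_1\\ \hline
\mbox{\small To deliver $W_3$} & W_1+W_2 & W_2 & W_3+W_1\\ \hline
\end{array}
\end{equation*}
The answers are always three independent fair bits whose sum is the desired message. The undelivered messages act as keys.

In the second example, two servers hear each other and share one key bit $z$. Either of them can anonymously deliver \emph{two} bits $(w_1,w_2)$.
\begin{equation*}
\begin{array}{|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{\mbox{\small Round 1}} & \multicolumn{2}{c|}{\mbox{\small Round 2}}\\ \cline{2-5}
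 & \mbox{\small Server 1} & \mbox{\small Server 2} & \mbox{\small Server 1} & \mbox{\small Server 2}\\ \hline
\mbox{\small Sender is 1} & w_2+z & \mbox{\small private coin} & w_1 & w_2\\ \hline
\mbox{\small Sender is 2} & \mbox{\small private coin} & w_1+z & w_1 & w_2\\ \hline
\end{array}
\end{equation*}
The user cannot tell in which direction the key was used.

We prove three theorems. Theorem \ref{thm:one} gives the exact tradeoff between download and randomness in the model of \cite{PID}, for every storage pattern. Theorem \ref{thm:source} gives the number of anonymous bits that interacting servers can obtain from an arbitrary correlated source. It is a counterpart, for anonymity, of the secret key capacity theorem of Csisz\'ar and Narayan \cite{CN}. Theorem \ref{thm:dc} treats Chaum's setting, where the servers do not trust each other. It shows that three cryptographers need two key bits per message bit in total, rather than three, and that the possible saving vanishes as the group grows. The exact capacity for four or more cryptographers is not determined here.

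\bigskip
{\it Notation: We write $[a:b]=\{a,\dots,b\}$. For $B\subset[1:N]$, $B^c$ is its complement, $A_B=(A_n)_{n\in B}$, and $x(B)=\sum_{n\in B}x_n$. Logarithms are binary, $y^+=\max(y,0)$, and distance between distributions means total variation distance.}

\section{Problem Statement}
There are $K$ independent messages $W_1,\dots,W_K$ of $L$ uniform bits each. Message $W_k$ is stored at a nonempty set of servers $\cN_k\subset[1:N]$, and $\cN_J=\bigcup_{k\in J}\cN_k$. To avoid trivialities, no server stores all messages. The index of the desired message is $\theta$, and $W=W_\theta$. We write $P_k$ for the joint distribution of all variables when $\theta=k$.

\subsection{One-round delivery}
This is the model of \cite{PID}. The servers share a random variable $Z$ that is independent of the messages. Server $n$ sends an answer $A_n$ of $D_n$ bits, which is a function of $\theta$, $Z$ and its stored messages. We require that $A=A_{[1:N]}$ determines $W$, and that
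\begin{equation}\label{eq:priv1}
\mbox{[Privacy]}\quad (A,W)\mbox{ has the same distribution under every }P_k.
\end{equation}
The achievable region is the closure of the set of tuples $(d_1,\dots,d_N,\eta)$ for which some scheme has $D_n\le d_nL$ and $H(Z)\le\eta L$. The capacity $C(\eta)$ is the largest achievable value of $1/\sum_nd_n$, over all storage patterns with at most $M$ messages per server.

\subsection{Interactive delivery from a correlated source}\label{sec:int}
Let $(Z_1,\dots,Z_N)$ have an arbitrary distribution on a finite set. We draw $m$ i.i.d.\ samples $\bZ=(\bZ_1,\dots,\bZ_N)$, independent of $W$, and give $\bZ_n$ to Server $n$. The source is called \emph{linear} if all $Z_n$ are linear functions of one uniform binary vector.

The servers speak in a fixed order for any finite number of turns, and everyone hears the transcript $F=(F_1,F_2,\dots)$. The \emph{data} of Server $n$ is $(\bZ_n,W)$ if $n\in\cN_\theta$, and $\bZ_n$ otherwise. Thus undelivered messages are not used in this model. At turn $t$, the speaker draws $F_t$ from a finite alphabet, with a distribution that depends on $\theta$, its data, and $F^{t-1}=(F_1,\dots,F_{t-1})$. Private coins are free.

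We require a decoder $g$ with $P_k(g(F)\ne W)\le\epsilon$ for all $k$, and that for all $k,k'$,
\begin{equation}\label{eq:priv2}
\mbox{[Privacy]}\quad\mbox{the distributions of $(F,W)$ under $P_k$ and $P_{k'}$ are within $\epsilon$}.
\end{equation}
A rate $R$ is achievable if there are protocols with $m\to\infty$, $L/m\to R$ and $\epsilon\to0$. The supremum of achievable rates is the \emph{source capacity} $C_S$.

\subsection{Dining cryptographers}
Specialize Section \ref{sec:int} to $K=N$ and $\cN_k=\{k\}$, so that Server $\theta$ is the sender.\footnote{If there might be no sender, one bit of Chaum's protocol settles this first, at no cost in rate.} Each pair $\{i,j\}$ shares an independent uniform key $z_{ij}$ of $\kappa_{ij}m$ bits, and $\bZ_i=(z_{ij})_{j\ne i}$. A server other than the sender is told only that it is not the sender. Privacy must hold against any $N-2$ servers who pool their keys. That is, for all $i\ne j$,
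\begin{equation}\label{eq:priv3}
\mbox{the distributions of $(F,W,\bZ\setminus z_{ij})$ under $P_i$ and $P_j$ are within $\epsilon$},
\end{equation}
where $\bZ\setminus z_{ij}$ denotes all keys except $z_{ij}$. The supremum of achievable rates $L/m$ is $C_{DC}$.

In Chaum's protocol \cite{Chaum}, every server announces the sum of its keys and the sender also adds $W$. Hence $C_{DC}\ge\min\kappa_{ij}$.

\section{Results}
We begin with the one-round model.

\begin{theorem}\label{thm:one}
For any storage pattern, $(d_1,\dots,d_N,\eta)$ with $\eta\geq0$ is achievable if and only if there is a vector $x$ with $0\le x_n\le d_n$ such that
\begin{align}
x(\cN_k)&\ge1,\label{eq:reg1}\\
x([1:N])-1&\le\eta+\Big(K-1-\sum_{i=1}^s|J_i|\Big)+\sum_{i=1}^s\big(x(\cN_{J_i})-1\big)\label{eq:reg2}
\end{align}
for every $k$, every $s\ge0$, and all disjoint nonempty sets $J_1,\dots,J_s\subset[1:K]\setminus\{k\}$.
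\end{theorem}

Condition (\ref{eq:reg1}) corresponds to Lemma 1 of \cite{PID}. Condition (\ref{eq:reg2}) limits how much masking the undelivered messages can supply. Optimizing over the storage gives a closed form.

\begin{corollary}\label{cor:one}
If $2\le M<K$ and $N\ge\binom KM$, then
\begin{equation}\label{eq:closed}
\frac1{C(\eta)}=\max\Big\{\frac KM,\ \frac{K(K-2-\eta)}{KM-K-M}\Big\}.
\end{equation}
The right side is a lower bound on $1/C(\eta)$ for every $N$. If $M=1$, every scheme of positive rate needs $\eta\ge K-1$.
\end{corollary}

{\it Remark: Rate $M/K$ therefore requires $\eta\ge K/M-1$, which is the amount used in \cite{PID}. For $M=1$ the undelivered messages never help, which answers the question in \cite{Anon}. For $M\ge2$ they can replace the randomness altogether, and (\ref{eq:closed}) gives $C(0)\ge(M-1)/K$.}

\medskip
We turn to general correlated randomness. Call a set of servers $B$ \emph{blind} if $B\cap\cN_k=\emptyset$ for some $k$.

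\begin{theorem}\label{thm:source}
For every source and every storage pattern,
\begin{equation}\label{eq:lp}
C_S\le\max\big\{r([1:N]):\ r\ge0,\ r(B)\le I(Z_B;Z_{B^c})\mbox{ for all blind }B\big\}.
\end{equation}
Equality holds in each of the following cases.
\begin{enumerate}
\item[(a)] Every message is stored at one server, and the source is arbitrary.
\item[(b)] The source is linear, and the storage is arbitrary.
\end{enumerate}
\end{theorem}

Case (a) includes anonymous broadcast with any set of possible senders and any number of helpers.

\begin{corollary}\label{cor:source}
\begin{enumerate}
\item[(i)] Two servers with one message each have $C_S=2I(Z_1;Z_2)$.
\item[(ii)] If $K=N$ and $\cN_k=\{k\}$, then $\frac1N\sum_nH(Z_n)\ge(1-\frac1N)C_S$.
\item[(iii)] With a common key and at most $M$ messages per server, at least $1-M/K$ key bits per message bit are needed. This is attained with $N=K$ servers.
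\end{enumerate}
\end{corollary}

{\it Proof:} Part (i) is immediate. For (ii), add the constraints for the sets $\{n\}^c$. For (iii), let the key have one bit per sample. Adding the constraints for the sets $\cN_k^c$ gives $(K-M)C_S\le K$. Cyclic storage with $r_n=1/(K-M)$ attains this.\hfill\QED

\medskip
{\it Remark: The secret key capacity of two terminals is $I(Z_1;Z_2)$ \cite{Maurer,AC}, half the value in (i). By (ii), the zero-sum keys of \cite{Anon}, with one bit per server, are within a factor $1-1/N$ of the shortest possible, even against interactive protocols.}

\medskip
Our last theorem concerns servers who must also hide from each other.

\begin{theorem}\label{thm:dc}
For three dining cryptographers,
\begin{equation}\label{eq:dc3}
C_{DC}=\tfrac32\min\{\kappa_{12},\kappa_{13},\kappa_{23}\}.
\end{equation}
For every $N\ge3$ and every server $i$,
\begin{equation}\label{eq:dcN}
(N-2)\,C_{DC}\le\sum_{j\ne i}\kappa_{ij}.
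\end{equation}
In particular, if all $\kappa_{ij}=1$, then $1\le C_{DC}\le1+\frac1{N-2}$.
\end{theorem}

Thus every participant must hold $N-2$ key bits per message bit, where Chaum's protocol uses $N-1$. The protocols that approach (\ref{eq:dc3}) have zero error and perfect anonymity. For instance, four key bits per pair deliver five message bits. For $N=2$, Corollary \ref{cor:source} gives $C_{DC}=2\kappa_{12}$.

\section{Proof of Theorem \ref{thm:one}}
\subsection{Converse}
The region in the theorem is a projection of a polyhedron, hence closed, so it suffices to consider a single scheme. By (\ref{eq:priv1}), entropies that involve only $(A,W)$ do not depend on $\theta$. Define $x_nL=H(A_n|A_{[1:n-1]})\le D_n$. The chain rule gives
\begin{equation*}
x([1:N])L=H(A),\qquad x(B)L\ge H(A_B|A_{B^c}).
\end{equation*}
Suppose $B\supset\cN_j$. Then $A_{B^c}$ is independent of $W$ under $P_j$, and therefore under every $P_k$. Since $A$ determines $W$,
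\begin{equation}\label{eq:slack}
0\le H(A|A_{B^c},W)=H(A_B|A_{B^c})-L\le(x(B)-1)L.
\end{equation}
This proves (\ref{eq:reg1}).

Now work under $P_k$. Let $Y$ consist of $Z$ and all messages with indices outside $J_1\cup\dots\cup J_s$. Let $Y_i$ consist of $Z$ and all messages with indices outside $J_i$. Both contain $W=W_k$, and
\begin{align*}
(x([1:N])-1)L=H(A|W)&\le H(Y|W)+H(A|Y)\\
&\le\Big(\eta+K-1-\sum_i|J_i|\Big)L+H(A|Y).
\end{align*}
The answers are functions of $Z$ and the messages, and $W_{J_i}$ is independent of $Y_i$. Hence
\begin{align*}
H(A|Y)&=\sum_iI(A;W_{J_i}|Y,W_{J_1},\dots,W_{J_{i-1}})\\
&\le\sum_iI(A;W_{J_i}|Y_i)=\sum_iH(A|Y_i).
\end{align*}
Finally, $Y_i$ determines $W$ and the answers of all servers outside $\cN_{J_i}$. So (\ref{eq:slack}) gives $H(A|Y_i)\le(x(\cN_{J_i})-1)L$, and (\ref{eq:reg2}) follows.

\subsection{Achievability}
As in \cite{PID}, the user decodes with the parity check matrix of an MDS code. Here the code is generic, and the undelivered messages are encoded into it. We use two known results.

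\begin{lemma}[Brakensiek, Gopi and Makam \cite{BGM}]\label{lem:bgm}
Let ${\bf H}$ be a generic $b\times D$ matrix, in any characteristic. Let $\langle T\rangle$ denote the span of its columns indexed by $T$. For sets $T_j$, $j\in J$, of size at most $b$,
\begin{equation*}
\dim\bigcap_{j\in J}\langle T_j\rangle=\max\Big\{\sum_{i=1}^s\Big|\bigcap_{j\in J_i}T_j\Big|-(s-1)b\Big\},
\end{equation*}
where the maximum is over all partitions $J_1,\dots,J_s$ of $J$.
\end{lemma}

\begin{lemma}[Rado's theorem, defect form \cite{Rado,Perfect}]\label{lem:rado}
Given finite nonempty sets of vectors $U_1,\dots,U_a$, choose one vector from each. The largest dimension that the chosen vectors can span is $\min_{S\subset[1:a]}\{a-|S|+\dim\mathrm{span}\bigcup_{i\in S}U_i\}$.
\end{lemma}

Rational points are dense in the polyhedron of feasible $(x,\eta)$. We may therefore choose $L$ so that $D_n=x_nL$ and $\eta L$ are integers. In this subsection lengths count symbols of $\mathbb F_q$, where $q$ is a large power of $2$. Put $D=\sum_nD_n$ and $b=D-L$. Assign $D_n$ of the coordinates $[1:D]$ to Server $n$, and let $I_j$ be the set of coordinates of the servers in $\cN_j$. By (\ref{eq:reg1}), $|I_j|\ge L$.

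The dimensions in Lemma \ref{lem:bgm} are determined by ranks of matrices whose entries are polynomials in the entries of ${\bf H}$. For large $q$ there is thus an MDS matrix ${\bf H}$ over $\mathbb F_q$ that satisfies the lemma for every subfamily of the sets $T_j=[1:D]\setminus I_j$. Let $V$ be its row space. Let ${\bf G}$ be an $L\times D$ matrix with kernel $V$. Any $L$ columns of ${\bf G}$ are independent.

Let $U_j$ be the space of vectors in $V$ supported on $I_j$. These are the vectors $y{\bf H}$ with $y\perp\langle T_j\rangle$. Taking orthogonal complements in Lemma \ref{lem:bgm} gives
\begin{equation}\label{eq:sumdim}
\dim\sum_{j\in J}U_j=b-\dim\bigcap_{j\in J}\langle T_j\rangle=L\min\sum_{i=1}^s\big(x(\cN_{J_i})-1\big),
\end{equation}
with the minimum over partitions of $J$.

Fix $k$, and apply Lemma \ref{lem:rado} to $L$ copies of each $U_j$, $j\ne k$. The minimum there is attained by taking all or none of the copies of each space. So we can choose $D\times L$ matrices ${\bf E}_j$, $j\neq k$, with columns in $U_j$, that together span a space of dimension
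\begin{equation*}
\min_{J\subset[1:K]\setminus\{k\}}\Big\{(K-1-|J|)L+\dim\sum_{j\in J}U_j\Big\}\overset{(\ref{eq:reg2})(\ref{eq:sumdim})}{\ge}b-\eta L.
\end{equation*}
Choose ${\bf E}_0$, with $\eta L$ columns in $V$, to complete this span to $V$. Choose ${\bf E}_k$, with columns supported on $I_k$, so that ${\bf GE}_k$ is the identity. With $Z$ uniform on $\mathbb F_q^{\eta L}$, the answers for $\theta=k$ are
\begin{equation*}
A={\bf E}_kW_k+\sum_{j\ne k}{\bf E}_jW_j+{\bf E}_0Z.
\end{equation*}
Every server uses only messages that it stores. The sum of the last two terms is uniform on $V$ and independent of $W_k$. Hence for every $k$, $A$ is uniform on $\mathbb F_q^D$ and $W={\bf G}A$. The scheme is correct and private.\hfill\QED

\subsection{Proof of Corollary \ref{cor:one}}
Let $X=x([1:N])$. Since $\sum_kx(\cN_k)\le MX$, (\ref{eq:reg1}) gives $X\ge K/M$. Use (\ref{eq:reg2}) with $K-1$ singletons and average over $k$, to obtain
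\begin{equation}\label{eq:avg}
X-1\le\eta+(K-1)(MX/K-1).
\end{equation}
For $M\ge2$ this is the second bound in (\ref{eq:closed}). For $M=1$ it gives $\eta\ge K-2+X/K\ge K-1$.

For achievability, use one server for each set of $M$ messages. Let all $x_n$ be equal, with $X$ the right side of (\ref{eq:closed}). Then (\ref{eq:reg1}) and (\ref{eq:avg}) hold. For $|J|=j$,
\begin{equation*}
x(\cN_J)-1=f(j)\triangleq X\Big(1-\tbinom{K-j}M\big/\tbinom KM\Big)-1,
\end{equation*}
which is concave in $j$. Put $\tau=(X-1-\eta)/(K-1)$. We have $f(1)\ge\tau$ by (\ref{eq:avg}), and $f(K-1)=X-1\ge(K-1)\tau$. Concavity gives $f(j)\ge j\tau$ for $j\in[1:K-1]$. Moreover, $M\ge2$ implies $X\le2K/M$, so $1\ge f(1)\ge\tau$. The right side of (\ref{eq:reg2}) is therefore at least $\eta+(K-1)\tau=X-1$.\hfill\QED

\section{Proof of Theorem \ref{thm:source}}
\subsection{Converse}\label{sec:tools}
We divide the information in the transcript among the speakers. Charging a speaker for what its messages reveal is an idea used for keyless protocols by Jakobsen \cite{Jakobsen} and, in another form, by Quach, Tyner and Wichs \cite{QTW}.

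Let $\cT_n$ be the set of turns of Server $n$. For a function $U$ of $(\bZ,W)$, define
\begin{equation*}
\phi_n(U)=\sum_{t\in\cT_n}I(U;F_t|F^{t-1}).
\end{equation*}
We write $\phi_n^k$ when this is evaluated under $P_k$.

\begin{lemma}\label{lem:phi}
Under each $P_k$, the following hold for all functions $U,X,Y$ of $(\bZ,W)$.
\begin{enumerate}
\item[(a)] The differences $\phi_n(U,X)-\phi_n(U)$ are nonnegative, and their sum over $n$ is $I(X;F|U)$.
\item[(b)] If $U$ includes the data of Server $n$, then $\phi_n(U,X)=\phi_n(U)$.
\item[(c)] $\sum_n\big[\phi_n(U,X)+\phi_n(U,Y)-\phi_n(U,X,Y)-\phi_n(U)\big]\le I(X;Y|U)$.
\end{enumerate}
\end{lemma}

{\it Proof:} The difference in (a) equals $\sum_{t\in\cT_n}I(X;F_t|U,F^{t-1})$. This gives (a) and (b). The sum in (c) equals $I(X;F|U)-I(X;F|U,Y)=I(X;Y|U)-I(X;Y|U,F)$.\hfill\QED

\medskip
The usual continuity bounds for entropy would lose a term at every turn. The next lemma has no dependence on the length of the protocol.

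\begin{lemma}\label{lem:cont}
Let $P$ and $Q$ be distributions of $(U,F)$ that are within $\epsilon$, where $U$ takes values in $\cU$. Then $|\phi_n^P(U)-\phi_n^Q(U)|\le\epsilon\log|\cU|+5$.
\end{lemma}

{\it Proof:} For a set of turns $\cT$, let
\begin{equation*}
P_\cT=\prod_{t\in\cT}P(F_t|F^{t-1},U),\qquad\bar P_\cT=\prod_{t\in\cT}P(F_t|F^{t-1}),
\end{equation*}
and define $Q_\cT,\bar Q_\cT$ likewise. Undefined conditional distributions are taken to be uniform. Replacing the conditional distributions at some turns by others yields another probability distribution. Therefore, for every $\cT$,
\begin{equation}\label{eq:ratios}
E_P\frac{\bar P_\cT}{P_\cT}\le1,\quad E_Q\frac{\bar Q_\cT}{Q_\cT}\le1,\quad E_Q\frac{P_\cT}{Q_\cT}\le1,\quad E_P\frac{\bar Q_\cT}{\bar P_\cT}\le1.
\end{equation}
We repeatedly use that $\xi\ge0$ and $E\xi\le1$ imply $E(\log\xi)^+\le E\log(1+\xi)\le1$.

Take $\cT=\cT_n$, $\imath_P=\log(P_\cT/\bar P_\cT)$ and $\imath_Q=\log(Q_\cT/\bar Q_\cT)$. Then $\phi_n^P(U)=E_P\imath_P$ and $\phi_n^Q(U)=E_Q\imath_Q$. By Bayes' rule,
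\begin{equation*}
\imath_P-\log|\cU|=\log\frac{P(U|F)}{|\cU|P(U)}+\log\frac{\bar P_{\cT^c}}{P_{\cT^c}}.
\end{equation*}
Both ratios have mean at most $1$ under $P$, so $E_P(\imath_P-\log|\cU|)^+\le2$.

Let $\mu=\min(P,Q)$. The measure $P-\mu$ has mass at most $\epsilon$, and so
\begin{align*}
\int\imath_P\,d(P-\mu)&\le\epsilon\log|\cU|+2,\\
\int(\imath_P-\imath_Q)\,d\mu&\le E_Q\Big(\log\frac{P_\cT}{Q_\cT}\Big)^++E_P\Big(\log\frac{\bar Q_\cT}{\bar P_\cT}\Big)^+\overset{(\ref{eq:ratios})}{\le}2,\\
\int\imath_Q\,d\mu&\le E_Q\imath_Q+E_Q(-\imath_Q)^+\overset{(\ref{eq:ratios})}{\le}\phi_n^Q(U)+1.
\end{align*}
Add the three lines, and then exchange $P$ and $Q$.\hfill\QED

\medskip
We now prove (\ref{eq:lp}). Let $B\cap\cN_k=\emptyset$. Apply Lemma \ref{lem:phi}(c) under $P_k$, with $U$ constant, $X=(\bZ_{B^c},W)$ and $Y=\bZ_B$. By part (b), the term of a server $n\in B$ is $\phi_n^k(X)\ge\phi_n^k(W)$. The term of a server $n\notin B$ is $\phi_n^k(Y)\ge0$. Hence
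\begin{equation*}
\sum_{n\in B}\phi_n^k(W)\le I(\bZ_{B^c},W;\bZ_B)=m\,I(Z_B;Z_{B^c}).
\end{equation*}
Set $r_n=\phi_n^1(W)/m$. By (\ref{eq:priv2}) and Lemma \ref{lem:cont}, every blind set satisfies
\begin{equation*}
r(B)\le I(Z_B;Z_{B^c})+N(\epsilon L+5)/m.
\end{equation*}
Fano's inequality gives $r([1:N])=I(W;F)/m\ge((1-\epsilon)L-1)/m$. Along a sequence of protocols achieving $R$, any limit point of $r$ is feasible in (\ref{eq:lp}) and has sum at least $R$.

\subsection{Achievability}
Take an optimal solution of (\ref{eq:lp}), multiply it by a positive constant less than $1$, and call the result $r$. Split $W$ into pieces $W^{(n)}$ of $\lfloor mr_n\rfloor$ bits. The protocol has three rounds. In the last one, Server $n$ announces $W^{(n)}$.

It suffices to design, for each $k$, two earlier rounds after which Server $n$ knows $W^{(n)}$ with high probability, and whose transcript is asymptotically uniform and independent of $W$. Every server pads its transmissions with private coins to a length that does not depend on $k$. Then $(F,W)$ has asymptotically the same distribution for all $k$.

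We use the omniscience method of \cite{CN}. For four terminals, several keys meeting the cut-set bounds were generated by binning in \cite{ZLLS}.

\medskip
{\it Choice of rates.} Fix $k$. Let $B_0$ be a maximal subset of $\cN_k^c$ with $I(Z_{B_0};Z_{B_0^c})=0$. Then $r$ vanishes on $B_0$. Its servers send only padding, and we delete them, which changes no remaining cut value. Let $E=\cN_k^c\setminus B_0$. By maximality, each nonempty $B\subset E$ has $I(Z_B;Z_{B^c})>0$, and hence $r(B)<I(Z_B;Z_{B^c})$. So for a small $\delta>0$ and all $B\subset E$,
\begin{equation*}
H(Z_B|Z_{B^c})+\delta|B|\le H(Z_B)-r(B)-\delta|B|.
\end{equation*}
The left side is supermodular, the right side is submodular, and both vanish on the empty set. Frank's separation theorem \cite{Frank} states that an additive set function lies between any two such functions. Thus there are rates $\rho_n>0$ with
\begin{equation}\label{eq:rates}
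\rho(B)>H(Z_B|Z_{B^c}),\qquad\rho(B)+r(B)<H(Z_B)\qquad(\emptyset\ne B\subset E).
\end{equation}

{\it Hashing.} Each Server $n\in E$ multiplies $\bZ_n$, written as a binary string, by an independent uniform binary matrix. It splits the result into $T_n$ and $S_n$, of $\lceil m\rho_n\rceil$ and $\lfloor mr_n\rfloor$ bits. Write $T=T_E$ and $S=S_E$. Two standard estimates apply (cf.\ \cite{SW,YAG}).

First, $T$ and $\bZ_{\cN_k}$ determine $\bZ_E$ with vanishing error. Indeed, at most $2^{mH(Z_B|Z_{B^c})+o(m)}$ typical sequences differ from a given typical one exactly at the servers in $B$. Each yields the same $T$ with probability at most $2^{-m\rho(B)}$, and (\ref{eq:rates}) applies.

Second, $(T,S)$ is asymptotically uniform. Two independent draws of $\bZ$, conditioned on being typical, agree on $B$ with probability at most $2^{-mH(Z_B)+o(m)}$. So the expected collision probability of $(T,S)$ exceeds that of the uniform distribution by a factor of at most
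\begin{equation*}
1+\sum_{\emptyset\ne B\subset E}2^{m(\rho(B)+r(B)-H(Z_B))+o(m)}\overset{(\ref{eq:rates})}{\longrightarrow}1.
\end{equation*}
By Cauchy--Schwarz, the expected distance from uniform tends to $0$.

Fix matrices with both properties. In the first round, Server $n\in E$ sends $T_n$. Let $W^E=(W^{(n)})_{n\in E}$.

\medskip
{\it Second round, case (a).} The single holder of $W$ decodes $\bZ_E$, computes $S$, and sends $W^E+S$. Server $n$ removes $S_n$ from its part. The pair $(T,W^E+S)$ is asymptotically uniform and independent of $W$.

\medskip
{\it Second round, case (b).} For linear functions of a uniform binary vector, the optimal decoding error and the distance from uniform are each either $0$ or at least $1/2$. So for large $m$, both properties hold exactly. We can therefore select a list $Y$ of bits of $\bZ_{\cN_k}$ such that $(T,Y)$ is a basis for the linear forms in $(\bZ_E,\bZ_{\cN_k})$. Write $S=\Phi Y+\Psi T$. Since $(T,S)$ is uniform, $\Phi$ has a right inverse $\Gamma$.

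The holders of $W$ send $Y'=Y+\Gamma W^E$, each sending the coordinates that belong to its own bits of $Y$. Then $(T,Y')$ is uniform and independent of $W$. Everyone can compute $\Phi Y'+\Psi T=W^E+S$, from which Server $n$ obtains its piece.\hfill\QED

\section{Proof of Theorem \ref{thm:dc}}
\subsection{Achievability: Rate $3/2$ for $N=3$}
We deliver $L=3\ell-1$ bits $w_1,\dots,w_L$ with $2\ell$ bits of each key. Letting $\ell$ grow proves the lower bound in (\ref{eq:dc3}).

Number the servers modulo $3$. For each $c\in[0:L]$, take a fresh key bit $u_c$ shared by Servers $c-1$ and $c$, and a fresh key bit $v_c$ shared by Servers $c-1$ and $c+1$. Each pair of servers contributes $2\ell$ bits.

In Step $c\in[1:L]$, Servers $c+1$, $c-1$ and $c$, in this order, send one bit each, according to the following table.
\begin{equation*}
\begin{array}{|c|c|c|c|}\hline
\mbox{\small Server} & \mbox{\small Bit} & \mbox{\small If it is not the sender} & \mbox{\small If it is the sender}\\ \hline
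c+1 & \alpha_c & \mbox{\small private coin} & w_c+v_{c-1}+v_c\\ \hline
c-1 & \beta_c & u_c+v_c & w_c+\alpha_c+u_c+u_{c-1}+\beta_{c-1}\\ \hline
c & \gamma_c & u_c+v_{c-1} & w_c+\alpha_c+\beta_c\\ \hline
\end{array}
\end{equation*}
Before Step 1, Server $2$ sends $\beta_0=u_0+v_0$, or a private coin if it is the sender. Note that $v_{c-1}$ is shared by Servers $c+1$ and $c$, and $u_{c-1}$ by Servers $c+1$ and $c-1$. So every server uses only its own keys.

\medskip
{\it Correctness.} We claim that $w_c=\alpha_c+\beta_c+\gamma_c$. If the sender is $c+1$, this holds because $\beta_c+\gamma_c=v_c+v_{c-1}$. If the sender is $c$, it holds by definition. If the sender is $c-1$, then $\beta_{c-1}$ came from another server and equals $u_{c-1}+v_{c-1}$. Hence $\beta_c=w_c+\alpha_c+\gamma_c$.

The saving comes from the double use of $\beta_c$. It carries the message when its speaker is the sender. Otherwise it tells Server $c$ the key bit $v_c$ needed in the next step.

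\medskip
{\it Privacy.} Let $\{i,j,l\}$ be the three servers, with $i$ the sender. Its bit in Step $c$ is $w_c$ plus a function of the keys and earlier transmissions, and $w_c$ is uniform and independent of these. So $(\bZ,F)$ is distributed as if Server $i$ sent only private coins.

In that experiment, each bit of Server $j$ is either a private coin or contains exactly one bit of $z_{ij}$, and no bit of $z_{ij}$ appears twice. The bits of Server $l$ do not involve $z_{ij}$. Hence the bits of Servers $i$ and $j$ are i.i.d.\ uniform, and independent of $\bZ\setminus z_{ij}$ and the bits of Server $l$. This description is symmetric in $i$ and $j$. Since $W$ is a fixed function of $F$, (\ref{eq:priv3}) holds with $\epsilon=0$.

\subsection{Converse: Every Server Needs $N-2$ Key Bits}
Consider a sequence of protocols achieving rate $R$, and let $\gtrsim$ and $\lesssim$ denote inequalities up to $o(m)$. Let $U$ be any collection of keys, possibly together with $W$. Its alphabet has size $2^{O(m)}$. By (\ref{eq:priv3}) and Lemma \ref{lem:cont},
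\begin{equation}\label{eq:move}
\phi_n^i(U)=\phi_n^j(U)+o(m)\quad\mbox{whenever $U$ omits $z_{ij}$}.
\end{equation}

\begin{lemma}\label{lem:edge}
Under both $P_i$ and $P_j$,
\begin{equation*}
\phi_j(\bZ_j\setminus z_{ij},W)-\phi_j(\bZ\setminus z_{ij})\gtrsim L-\kappa_{ij}m.
\end{equation*}
\end{lemma}

{\it Proof:} Under $P_j$, the data of every server other than $j$ is included in $\bZ$. Lemma \ref{lem:phi}(a,b) and Fano's inequality give
\begin{equation*}
\phi_j^j(\bZ_j,W)-\phi_j^j(\bZ)=\phi_j^j(\bZ,W)-\phi_j^j(\bZ)=I(W;F|\bZ)\ge I(W;F)\gtrsim L.
\end{equation*}
By Lemma \ref{lem:phi}(a), removing $z_{ij}$ decreases $\phi_j^j(\bZ_j,W)$ by at most $\kappa_{ij}m$, and does not increase $\phi_j^j(\bZ)$. This proves the claim under $P_j$. By (\ref{eq:move}), it also holds under $P_i$.\hfill\QED

\medskip
Fix $i$, and let $Y$ consist of all keys not held by Server $i$. For each $j\ne i$, $Y$ contains $\bZ_j\setminus z_{ij}$ and is contained in $\bZ\setminus z_{ij}$. Under $P_i$, Lemmas \ref{lem:phi}(a) and \ref{lem:edge} therefore give
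\begin{equation*}
L\ge I(W;F|Y)\ge\sum_{j\ne i}\big[\phi_j^i(Y,W)-\phi_j^i(Y)\big]\gtrsim\sum_{j\ne i}(L-\kappa_{ij}m).
\end{equation*}
Dividing by $m$ and taking the limit proves (\ref{eq:dcN}).

\subsection{Converse: Optimality of $3/2$ for $N=3$}
By symmetry, it suffices to show $R\le\frac32\kappa_{12}$. Write $z=z_{12}$, $a=z_{13}$, $b=z_{23}$ and $\Delta=L-\kappa_{12}m$. The new ingredient is that Server 3, which does not hold $z$, must also be able to send.

Lemma \ref{lem:edge} with $j=2$ and $i=1$ gives $\phi_2^1(b,W)-\phi_2^1(a,b)\gtrsim\Delta$. Hence $\phi_2^1(b,W)-\phi_2^1(b)\gtrsim\Delta$. Both arguments now omit $a$, so (\ref{eq:move}) gives
\begin{equation}\label{eq:s1}
\phi_2^3(b,W)-\phi_2^3(b)\gtrsim\Delta.
\end{equation}

Apply Lemma \ref{lem:phi}(c) under $P_3$, with $U=b$, $X=(a,W)$ and $Y=z$. Since $I(X;Y|U)=0$, the three terms
\begin{equation*}
\Theta_n=\phi_n^3(a,b,W)+\phi_n^3(b,z)-\phi_n^3(a,b,z,W)-\phi_n^3(b)
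\end{equation*}
have sum at most $0$. The data of Servers 1, 2 and 3 are $(a,z)$, $(b,z)$ and $(a,b,W)$. By Lemma \ref{lem:phi}(a,b),
\begin{align*}
\Theta_1&\ge\phi_1^3(a,W)-\phi_1^3(a,z),\\
\Theta_2&=\phi_2^3(a,b,W)-\phi_2^3(b)\overset{(\ref{eq:s1})}{\gtrsim}\Delta,\\
\Theta_3&=\phi_3^3(b,z)-\phi_3^3(b)\ge0.
\end{align*}
It follows that $\phi_1^3(a,z)-\phi_1^3(a,W)\gtrsim\Delta$. Both arguments omit $b$, so (\ref{eq:move}) gives
\begin{equation}\label{eq:s2}
\phi_1^2(a,z)-\phi_1^2(a,W)\gtrsim\Delta.
\end{equation}
On the other hand, Lemma \ref{lem:edge} with $j=1$ and $i=2$ gives
\begin{equation}\label{eq:s3}
\phi_1^2(a,W)-\phi_1^2(a,b)\gtrsim\Delta.
\end{equation}
Adding (\ref{eq:s2}) and (\ref{eq:s3}), and using Lemma \ref{lem:phi}(a), we obtain
\begin{equation*}
2\Delta\lesssim\phi_1^2(a,z)-\phi_1^2(a,b)\le\phi_1^2(a,b,z)-\phi_1^2(a,b)\le H(z)=\kappa_{12}m.
\end{equation*}
Thus $2L\lesssim3\kappa_{12}m$, which proves (\ref{eq:dc3}).\hfill\QED

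\section{Discussion}
The theorems show two ways in which hiding an index can take less key than the known schemes spend. Undelivered messages can act as keys, and a key can be used in a direction that the observer cannot identify. Theorem \ref{thm:one} measures the first effect exactly. Theorem \ref{thm:source} measures the second when the servers trust each other. By Theorem \ref{thm:dc}, part of the second effect survives mutual distrust, but that part vanishes in large groups.

Several questions remain open. For $N\ge4$ cryptographers with unit keys, we do not know whether the capacity exceeds $1$. We do not know whether (\ref{eq:lp}) is tight when the source is nonlinear and the messages are also replicated, since our scheme for several holders uses linearity to split the pad among them. In the one-round model, Theorem \ref{thm:one} concerns the total randomness, and the region for arbitrary correlated randomness is not determined here. Finally, our three-server protocol needs more rounds as its rate approaches $3/2$, and the best rate for a given number of rounds is unknown.

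\begin{thebibliography}{99}
\bibitem{PID} H.~Sun, ``Private information delivery,'' arXiv:1806.05601, 2018.
\bibitem{Anon} H.~Sun, ``The capacity of anonymous communications,'' arXiv:1804.01497, 2018.
\bibitem{Chaum} D.~Chaum, ``The dining cryptographers problem: Unconditional sender and recipient untraceability,'' \emph{J. Cryptology}, vol.~1, pp.~65--75, 1988.
\bibitem{VR} K.~Vaidya and B.~S.~Rajan, ``Private information delivery with coded storage,'' arXiv:2202.03803, 2022.
\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{Maurer} U.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.
\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.
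\bibitem{BGM} J.~Brakensiek, S.~Gopi and V.~Makam, ``Generic Reed--Solomon codes achieve list-decoding capacity,'' arXiv:2206.05256, 2022.
\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
\bibitem{Perfect} H.~Perfect, ``Independence spaces and combinatorial problems,'' \emph{Proc. London Math. Soc.}, vol.~19, 1969.
\bibitem{Jakobsen} S.~K.~Jakobsen, ``Information theoretical cryptogenography,'' arXiv:1402.3125, 2014.
\bibitem{QTW} W.~Quach, L.~Tyner and D.~Wichs, ``Lower bounds on anonymous whistleblowing,'' in \emph{Theory of Cryptography Conference}, 2023.
\bibitem{ZLLS} H.~Zhang, Y.~Liang, L.~Lai and S.~Shamai, ``Multi-key generation over a cellular model with a helper,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{Frank} A.~Frank, ``An algorithm for submodular functions on graphs,'' \emph{Ann. Discrete Math.}, vol.~16, 1982.
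\bibitem{SW} D.~Slepian and J.~K.~Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{YAG} M.~H.~Yassaee, M.~R.~Aref and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\end{thebibliography}
\end{document}
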